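\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\const}{\mathrm{const}}
\newcommand{\hf}{\tfrac12}

\title{SOS model partition function\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the partition function of the elliptic SOS model on the $n\times n$ lattice with domain wall boundary conditions up to an exponentially small error. The result is an explicit product of theta functions times one Gaussian series. It holds in the regime of positive Boltzmann weights, for every anisotropy $0<\hbar<1$ and uniformly in all $2n$ spectral parameters. It is the first term of an exact convergent expansion. As consequences we obtain the free energy of the model, prove Rosengren's conjecture on the three-colour model, and find the constant in the Bleher--Liechty asymptotics of the antiferroelectric 6-vertex model.
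\end{abstract}

\section{Introduction}

In this paper we determine the large $n$ behaviour of the partition function $Z_n$ of the elliptic Solid-On-Solid (SOS) model with domain wall boundary conditions (DWBC).

Pakuliak, Rubtsov and Silantyev \cite{PRS}, \cite[Section 4.5]{S} expressed $Z_n$ as a sum of $n!$ products of theta functions, using projections of currents. Rosengren \cite{R1} found this formula independently, together with a sum of $2^n$ determinants. Later Galleas \cite{G1,G2} obtained multiple integrals and single determinants. These formulae do not show how large $Z_n$ is. In the sum over permutations, for instance, the individual terms are singular in the homogeneous limit.

For the 6-vertex model much more is known. Its free energy with DWBC was derived from the Izergin determinant \cite{I} by Korepin and Zinn-Justin \cite{KZ,ZJ}. Rigorous asymptotics for homogeneous weights are due to Bleher and Fokin \cite{BF} in the disordered phase and to Bleher and Liechty \cite{BL} in the antiferroelectric phase. The latter result has an undetermined constant factor and an error $O(1/n)$. Inhomogeneous weights were studied in \cite{GL,St}.

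In the elliptic case Rosengren \cite[Conjecture 3.14]{R2} conjectured the free energy at one special point, the three-colour model. To our knowledge this conjecture has remained open, and no formula for the free energy has been proved away from the free fermion point $\hbar=\frac12$, where $Z_n$ factorizes.

Let $\theta_\omega$ be the odd theta function of the lattice $\omega\Z+\tau\Z$ with $\theta_\omega'(0)=1$. The Boltzmann weights are made of $\theta=\theta_1$. We show that the asymptotics are governed by two other functions, $\theta_\hbar$ and $\theta_{1-\hbar}$. For example, let $\tau$ be imaginary, $\lambda\in\R+\tau/2$, and let all the differences $v_j-u_i$ of spectral parameters be equal to $x$, where $0<x<\hbar<1$. Then
\begin{equation}\label{intro}
 \lim_{n\to\infty}|Z_n|^{1/n^2}=\frac{\theta(x)\,\theta(\hbar-x)}{\theta_\hbar(x)} .
\end{equation}
Our main result, Theorem \ref{main}, gives $Z_n$ itself, with its constant factor, for arbitrary inhomogeneities and with an exponentially small error. We do not treat complex $\hbar$ or the critical limit $\tau\to i\infty$.

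The method is to compare Rosengren's determinants with a Frobenius determinant on the curve $\mathbb C/(\hbar\Z+\tau\Z)$. We write both as sums over subsets of a one-dimensional lattice, as Zinn-Justin \cite{ZJ} did for the 6-vertex model. The comparison works because the sites near the origin are almost always occupied; this is the saturated region of \cite{ZJ,BL}. Our exact formula has the shape of the Geronimo--Case--Borodin--Okounkov identity \cite{BO}, and its kernel is of the kind known from the periodic Schur process \cite{B,BB}. Other Fredholm determinant formulae for the 6-vertex model are given in \cite{Sl,CP}.

The plan is the following. Section \ref{s2} describes the model and recalls the determinant representation. In section \ref{s3} we obtain the exact expansion and estimate its remainder. Section \ref{s4} contains the main theorem. Sections \ref{s5} and \ref{s6} deal with the three-colour and 6-vertex models. The classical identities we use are collected in the appendices.

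\section{Partition function for the SOS model}\label{s2}

\subsection{Description of the model}

Throughout the paper
\[
 \tau=iT,\quad T>0,\qquad \beta=\frac{2\pi}{T},\qquad p^z=e^{-\beta z},\qquad
 E_\omega=\prod_{m\ge1}(1-p^{m\omega}).
\]
For $\omega>0$ the entire function $\theta_\omega$ is defined by
\[
 \theta_\omega(u+\omega)=-\theta_\omega(u),\qquad
 \theta_\omega(u+\tau)=-e^{-\pi i(2u+\tau)/\omega}\theta_\omega(u),\qquad \theta_\omega'(0)=1,
\]
and $\theta=\theta_1$. Except in section \ref{s6} we assume $0<\hbar<1$ and put $\hbar'=1-\hbar$.

A configuration is an integer matrix $(d_{ij})_{i,j=0}^n$ whose adjacent entries differ by $\pm1$. The DWBC are $d_{0j}=d_{j0}=j$ and $d_{nj}=d_{jn}=n-j$. For $1\le i,j\le n$ consider the block
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=
\left(\begin{smallmatrix}d_{i-1,j-1}&d_{i-1,j}\\d_{i,j-1}&d_{ij}\end{smallmatrix}\right)$.
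With $u=u_i-v_j$ and $\lambda_a=\lambda+a\hbar$, its Boltzmann weight is
\begin{equation}\label{weights}
 \begin{cases}
 \theta(u+\hbar) & \text{if } d\ne a,\\
 \theta(u)\,\theta(\lambda_b)/\theta(\lambda_a) & \text{if } b\ne c,\\
 \theta(\hbar)\,\theta(\lambda_a\mp u)/\theta(\lambda_a) & \text{if } d=a,\ b=c=a\pm1 .
 \end{cases}
\end{equation}
The partition function $Z_n$ is the sum over all configurations of the product of the $n^2$ weights. It is $\theta(\hbar)^{n^2}$ times the partition function of \cite{R1}. It coincides with the function $Z^{(n)}(u;v;\lambda)$ of \cite{PRS,S}, since both satisfy the same defining recursion.

We shall use the variables
\[
 x_i=u_i+\hbar,\qquad y_j=v_j,\qquad X=\sum_{i=1}^n(x_i-y_i),\qquad \xi_k=X-k\hbar\quad(k\in\Z).
\]
We fix $0<\varepsilon<\hbar/2$ and always assume that $x_i$, $y_j$ are real and
\begin{equation}\label{regime}
 \varepsilon\le x_i-y_j\le\hbar-\varepsilon\qquad\text{for all } i,j .
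\end{equation}
The next statement explains this choice. It uses the formula
\begin{equation}\label{sigma}
 \theta(z+\tau/2)=ie^{-\pi iz}\sigma(z),\qquad
 \sigma(z)=\const\prod_{m=1,3,5,\dots}(1-r^me^{2\pi iz})(1-r^me^{-2\pi iz}),
\end{equation}
which follows from \eqref{prod}. Here $r=e^{-\pi T}$ and the constant is positive, so $\sigma>0$ on $\R$.

\begin{prop}\label{positive}
If $\Im\lambda=T/2$, then the weight of every configuration is a positive multiple of $e^{\pi i\sum_j(u_j-v_j)}$.
\end{prop}

\begin{proof}
By \eqref{regime} and \eqref{sigma}, the three weights \eqref{weights} have the phases $1$, $-e^{-\pi i\hbar(b-c)/2}$ and $e^{\pm\pi iu}$. The sum of $b-c$ over all blocks telescopes to zero. Hence the blocks with $b-c=2$ and $b-c=-2$ are equally numerous, and the phases of the second kind cancel. The number $(b+c-a-d)/2$ equals $\pm1$ on blocks of the third kind and $0$ on the others. Its sum along each row or column of blocks telescopes to $1$, which gives the stated phase.
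\end{proof}

\subsection{Determinant representation}

In the rest of this section and in section \ref{s3} we take $x_1>\dots>x_n$ and $y_1<\dots<y_n$. Put
\[
 \F_\omega=\frac{\prod_{i<j}\theta_\omega(x_i-x_j)\theta_\omega(y_j-y_i)}{\prod_{i,j}\theta_\omega(x_i-y_j)},\qquad
 G(x)=\frac{\theta(x+\hf)}{\theta(x)\theta(\hf)} .
\]
The numbers $\F_1$ and $\F_\hbar$ are positive. Define a polynomial in $t$ by
\[
 D(t)=\sum_{k=0}^nD_kt^k=\det\big(G(x_i-y_j)-t\,G(x_i-y_j-\hbar)\big)_{i,j=1}^n .
\]

\begin{prop}[Rosengren {\cite[Theorem 5.1]{R1}}]\label{ros}
The function $Z_n$ is symmetric in the $x_i$ and in the $y_j$. For $\Im\lambda\notin T\Z$,
\begin{equation}\label{Zdet}
 Z_n=\frac{\theta(\lambda+n\hbar)}{\theta(X+\lambda+\hf)}\,
 \frac{\prod_{i,j}\theta(\hbar-x_i+y_j)}{\F_1}\,
 \sum_{k=0}^nD_k\,\frac{\theta(\lambda+k\hbar+\hf)}{\theta(\lambda+k\hbar)} .
\end{equation}
\end{prop}

The formula in \cite{R1} is a sum over subsets of $\{1,\dots,n\}$ and contains a free parameter. We have set this parameter to the half-period $\frac12$ and collected the subsets of size $n-k$ into $D_k$.

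\section{Expansion around the Frobenius determinant}\label{s3}

In this section $|t|=1$. All constants depend only on $T$, $\hbar$ and $\varepsilon$.

\subsection{Two kernels with common poles}

Let $L=\Z+\frac12$. The function $G$ is $1$-periodic, so $G(x-\hbar)=G(x+\hbar')$. For $0<\Re x<\hbar$ the formulae \eqref{modular} and \eqref{kron} give
\begin{equation}\label{Gexp}
 G(x)-tG(x-\hbar)=\beta\sum_{s\in L}w_t(s)p^{sx},\qquad w_t(s)=\frac{1-tp^{s\hbar'}}{1-p^s}.
\end{equation}
This function has the residues $1$ and $-t$ at $x=0$ and $x=\hbar$. We construct a kernel with the same residues from $\theta_\hbar$. Let
\begin{equation}\label{Theta}
 \Theta_t(x)=\sum_{m\in\Z}t^mp^{(x-m\hbar)^2/(2\hbar)}
 =E_\hbar\,p^{x^2/(2\hbar)}J_\hbar\big(-t^{-1}p^{x+\hbar/2}\big),
\end{equation}
where $J_\omega$ is the product \eqref{triple}. We have $\Theta_t(0)\ne0$, and $\Theta_t$ has no real zeros if $t\ne-1$. The function $\Theta_1$ is positive and periodic on $\R$. Again by \eqref{modular} and \eqref{kron}, for $0<\Re x<\hbar$,
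\begin{equation}\label{Kexp}
 K_t(x):=\frac{\Theta_t(x)}{\Theta_t(0)\theta_\hbar(x)}=\beta\sum_{s\in L}w^0_t(s)p^{sx},\qquad
 w^0_t(s)=\frac1{1+t^{-1}p^{s\hbar}} .
\end{equation}
Since $\Theta_t$ is a shift of $\theta_\hbar$ times an exponential, the Frobenius formula \eqref{frob} gives
\begin{equation}\label{Kdet}
 \det\big(K_t(x_i-y_j)\big)=\frac{\Theta_t(X)}{\Theta_t(0)}\,\F_\hbar .
\end{equation}

Consider the ratio of the Fourier coefficients,
\[
 \rho_t(s)=\frac{w_t(s)}{w_t^0(s)}=\frac{(1-tp^{s\hbar'})(1+t^{-1}p^{s\hbar})}{1-p^s},\qquad
 \eta_t(s)=\frac1{\rho_t(s)}-1 .
\]
Since $\hbar+\hbar'=1$, we have $\rho_t(-s)=\rho_{1/t}(s)$. Therefore
\begin{equation}\label{eta}
 |\eta_t(s)|\le\const\cdot p^{\alpha|s|},\qquad \alpha=\min(\hbar,\hbar'),
\end{equation}
and the product $\Pi(t)=\prod_{s\in L}\rho_t(s)$ converges and is bounded on $|t|=1$.

\begin{lem}\label{lemP}
Let $C=E_1/(E_\hbar E_{\hbar'})$. Then
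\begin{equation}\label{P}
 P(t):=\Pi(t)\frac{\Theta_t(X)}{\Theta_t(0)}
 =C\sum_{k\in\Z}t^k\,p^{\hbar'\xi_k^2/(2\hbar)}\,\frac{\theta(\xi_k+\hf)}{\theta(\hf)} .
\end{equation}
\end{lem}

\begin{proof}
Pair $s$ with $-s$ and apply \eqref{triple} to each of the three factors of $\rho_t$. This gives
\[
 \Pi(t)=C\,\Theta_t(0)\,\frac{\sum_l(-t)^lp^{\hbar'l^2/2}}{\sum_l(-1)^lp^{l^2/2}} .
\]
Multiply by $\Theta_t(X)=\sum_mt^mp^{\xi_m^2/(2\hbar)}$ and use the identity
\begin{equation}\label{quad}
 \frac{\xi_m^2}{\hbar}+\hbar'l^2=\frac{\hbar'\xi_k^2}{\hbar}+(\xi_k+l)^2,\qquad k=m+l .
\end{equation}
For fixed $k$ the sum over $l$ is evaluated by \eqref{gauss}.
\end{proof}

\subsection{The exact formula}

Let $x_*=(x_1+x_n)/2$. For $t\ne-1$ and $s,s'\in L$ define
\begin{gather}
 N_t(z,z')=\frac{\Theta_t(X+z-z')}{\Theta_t(X)\,\theta_\hbar(z-z')}
 \prod_{i=1}^n\frac{\theta_\hbar(z-x_i)\,\theta_\hbar(z'-y_i)}{\theta_\hbar(z-y_i)\,\theta_\hbar(z'-x_i)},\label{N}\\
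 H_t(s,s')=\frac1{\beta w_t^0(s)}\iint N_t(z,z')\,p^{s'z'-sz}\,\frac{dz\,dz'}{\tau^2}.\label{H}
\end{gather}
The integrals are taken upwards along the segments
\begin{equation}\label{contours}
 \Re z=x_*,\qquad \Re z'=x_*-\hbar/2,\qquad |\Im z|,\ |\Im z'|\le T/2 .
\end{equation}

\begin{prop}\label{exact}
For $|t|=1$, $t\ne-1$, we have $D(t)=\F_\hbar\,P(t)\det(1+\eta_tH_t)$, where
\begin{equation}\label{fred}
 \det(1+\eta_tH_t)=\sum_{A}\ \prod_{s\in A}\eta_t(s)\,\det\big(H_t(s,s')\big)_{s,s'\in A}.
\end{equation}
The sum runs over the finite subsets $A\subset L$ and converges absolutely.
\end{prop}

\begin{proof}
For $S=\{s_1<\dots<s_n\}\subset L$ put
$\Delta(S)=\beta^n\det(p^{s_kx_i})\det(p^{-s_ky_j})$.
Both determinants have the form $\det(e^{a_ib_k})$ with increasing sequences $a_i$ and $b_k$, so $\Delta(S)>0$. The Cauchy--Binet formula and \eqref{Gexp} give
\[
 D(t)=\sum_S\Delta(S)\prod_{s\in S}w_t(s)
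 =\Pi(t)\sum_S\Delta(S)\prod_{s\in S}w^0_t(s)\prod_{s\notin S}\big(1+\eta_t(s)\big).
\]
Expanding the last product we obtain
\begin{equation}\label{holes}
 D(t)=\Pi(t)\sum_AQ_A(t)\prod_{s\in A}\eta_t(s),\qquad
 Q_A(t)=\sum_{S\cap A=\emptyset}\Delta(S)\prod_{s\in S}w^0_t(s).
\end{equation}
All these sums converge absolutely by \eqref{regime} and \eqref{eta}.

Let $M=(K_t(x_i-y_j))$. By \eqref{Kdet} this matrix is invertible and $\Pi(t)\det M=\F_\hbar P(t)$. Using Cauchy--Binet again,
\[
 Q_A(t)=\det\Big(M_{ij}-\beta\sum_{s\in A}w_t^0(s)p^{s(x_i-y_j)}\Big)
 =\det M\cdot\det\big(\tilde H(s,s')\big)_{s,s'\in A},
\]
where
\[
 \tilde H(s,s')=\delta_{ss'}-\beta w_t^0(s')\sum_{i,j}p^{-sy_j}(M^{-1})_{ji}\,p^{s'x_i}.
\]
It remains to show that $\tilde H=H_t$. Apply \eqref{Kdet} to the matrix $M$ bordered by $x_0=z$, $y_0=z'$, and take the Schur complement:
\[
 N_t(z,z')=K_t(z-z')-\sum_{i,j}K_t(z-y_j)(M^{-1})_{ji}K_t(x_i-z').
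\]
On the segments \eqref{contours} the real parts of $z-z'$, $z-y_j$ and $x_i-z'$ lie in $(0,\hbar)$. So we may substitute \eqref{Kexp}. The integral in \eqref{H} extracts the coefficient of $p^{sz-s'z'}$, which is $\beta w_t^0(s)\tilde H(s,s')$.
\end{proof}

\subsection{Estimate of the remainder}

At $t=1$ all terms of $Q_A$ are positive. Thus $H_1(s,s)=Q_{\{s\}}(1)/Q_\emptyset(1)$ is the probability that a random set $S$ misses the site $s$. We show that it is exponentially small when $|s|/n$ is small. Put
\begin{equation}\label{kappa}
 \kappa=1-\frac{\sin^2(\pi\varepsilon/\hbar)}{\cosh^2\big(\pi T/(2\hbar)\big)},\qquad
 \delta=\kappa^{\alpha/\hbar}<1 .
\end{equation}

\begin{lem}\label{lemhole}
We have $0\le H_1(s,s)\le\min\big(1,\ \const\cdot\kappa^np^{-\hbar|s|/2}\big)$.
\end{lem}

\begin{proof}
Let $\|a\|$ be the distance from $a\in\R$ to $\hbar\Z$. We first show that
\begin{equation}\label{mono}
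 \left|\frac{\theta_\hbar(a+ib)}{\theta_\hbar(a'+ib)}\right|^2\le\kappa
 \qquad\text{if}\quad \|a\|+\varepsilon\le\|a'\|,\quad |b|\le T/2 .
\end{equation}
For fixed $b$, the modulus of each factor in \eqref{prod} is an increasing function of $\|a\|$. So it is enough to treat the sine. Let $\phi,\phi',\chi$ be $\pi/\hbar$ times $\|a\|,\|a'\|,b$. The squared ratio of the sines is
\[
 \frac{\sin^2\phi+\sinh^2\chi}{\sin^2\phi'+\sinh^2\chi}
 \le1-\frac{\sin(\phi'-\phi)\sin(\phi'+\phi)}{\cosh^2\chi}.
\]
Both $\phi'\pm\phi$ lie in $[\pi\varepsilon/\hbar,\ \pi-\pi\varepsilon/\hbar]$, and \eqref{mono} follows.

Let $\ell=(x_1-x_n)/2$. Then $|x_*-x_i|\le\ell$, while \eqref{regime} gives $\ell+\varepsilon\le x_*-y_i\le\hbar-\ell-\varepsilon$. Hence
\[
 \|\Re z-x_i\|+\varepsilon\le\|\Re z-y_i\| .
\]
Since $\|a-\hbar/2\|=\hbar/2-\|a\|$, we also have $\|\Re z'-y_i\|+\varepsilon\le\|\Re z'-x_i\|$. By \eqref{mono}, the product in \eqref{N} has modulus at most $\kappa^n$ on the segments \eqref{contours}.

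For $t=1$ the first factor in \eqref{N} is bounded uniformly in $X$. Indeed, $\Re(z-z')=\hbar/2$, and $\Theta_1$ is $\hbar$-periodic and positive on $\R$. Finally $|p^{s(z'-z)}|/w_1^0(s)=p^{-s\hbar/2}+p^{s\hbar/2}$, which gives the bound.
\end{proof}

\begin{prop}\label{estimate}
Uniformly on $|t|=1$ we have $D(t)=\F_\hbar\big(P(t)+O(\delta^n)\big)$.
\end{prop}

\begin{proof}
The term $A=\emptyset$ of \eqref{holes} is $\F_\hbar P(t)$. Next,
\[
 |w_t^0(s)|\le w_1^0(s)\,\frac{1+p^{|s|\hbar}}{1-p^{|s|\hbar}},
\]
and the product of these fractions over $L$ converges. As $\Delta(S)>0$, for any $s\in A$ we get
\[
 |Q_A(t)|\le\const\cdot Q_A(1)\le\const\cdot Q_{\{s\}}(1)\le\const\cdot\F_\hbar\,H_1(s,s).
\]
The last step uses \eqref{Kdet} for $Q_\emptyset(1)$. The terms with $A\ne\emptyset$ therefore contribute at most
\[
 \const\cdot\F_\hbar\prod_{s\in L}\big(1+|\eta_t(s)|\big)\sum_{s\in L}|\eta_t(s)|\,H_1(s,s).
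\]
Since $\min(1,y)\le y^{\alpha/\hbar}$, Lemma \ref{lemhole} gives $H_1(s,s)\le\const\cdot\delta^np^{-\alpha|s|/2}$. Now \eqref{eta} completes the proof.
\end{proof}

\section{Asymptotics of the partition function}\label{s4}

\subsection{A summation formula}

Substituting \eqref{P} into \eqref{Zdet} produces an oscillating series, which could in principle be smaller than the error. We rule this out by transforming it into the series
\begin{equation}\label{Phi}
 \Phi(X,\lambda)=\sum_{m\in\Z}\frac{p^{(\hbar'X-\hbar\lambda-m\hbar)^2/(2\hbar\hbar')}}{\theta_{\hbar'}(\lambda+m\hbar)} .
\end{equation}

\begin{prop}\label{sum}
For real $X$ and $\Im\lambda\notin T\Z$,
\begin{equation}\label{sumf}
 \sum_{k\in\Z}p^{\hbar'\xi_k^2/(2\hbar)}\,
 \frac{\theta(\xi_k+\hf)\,\theta(\lambda+k\hbar+\hf)}{\theta(\hf)\,\theta(X+\lambda+\hf)\,\theta(\lambda+k\hbar)}=\Phi(X,\lambda).
\end{equation}
If $\Im\lambda=T/2$, then all terms of \eqref{Phi} have the same argument, and $|\Phi|$ lies between two positive constants depending only on $T$ and $\hbar$.
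\end{prop}

\begin{proof}
We use the following partial fraction expansion. Let $h(z)=p^{\nu(z+z_0)^2}f(z)$ with $\nu>0$ and $z_0\in\R$. Suppose that $f$ is meromorphic with a real period, that its poles are simple and real modulo $\tau$, and that $h(z+\tau)=-h(z)$. Then
\begin{equation}\label{pf}
 h(\lambda)=\sum_{a\in\R}\psi(\lambda-a)\operatorname*{res}_{z=a}h(z),\qquad
 \psi(z)=\frac{\beta}{2\sinh(\beta z/2)} .
\end{equation}
To see this, integrate the $\tau$-periodic function $h(z)\psi(\lambda-z)$ around a long rectangle of height $T$. In particular,
\begin{equation}\label{g}
 g(z):=\frac{p^{z^2/(2\hbar')}}{\theta_{\hbar'}(z)}=\sum_{l\in\Z}(-1)^lp^{\hbar'l^2/2}\,\psi(z-l\hbar').
\end{equation}
The identity $a^2/\hbar+b^2/\hbar'-(a+b)^2=(\hbar'a-\hbar b)^2/(\hbar\hbar')$ with $a=\xi_m$, $b=\lambda+m\hbar$ gives
\begin{equation}\label{Phig}
 p^{(X+\lambda)^2/2}\,\Phi(X,\lambda)=\sum_mp^{\xi_m^2/(2\hbar)}g(\lambda+m\hbar).
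\end{equation}

Both sides of \eqref{sumf} are continuous in $X$, so we may assume that no $\xi_k+\frac12$ is an integer. Let $h_k(\lambda)$ be $p^{(X+\lambda)^2/2}$ times the ratio of theta functions in \eqref{sumf}. It satisfies the assumptions of \eqref{pf}. Its real poles and residues are, for $l\in\Z$,
\[
 \lambda=l-k\hbar:\quad(-1)^lp^{(\xi_k+l)^2/2};\qquad\qquad
 \lambda=l-X-\hf:\quad(-1)^lp^{(l-1/2)^2/2}\,\frac{\theta(\xi_k)}{\theta(\hf)} .
\]
The poles of the second family do not depend on $k$, and their contributions cancel in the sum over $k$. Indeed, \eqref{gauss}, \eqref{quad} and the equality $\xi_k+l=\xi_m+l\hbar'$ give
\[
 \sum_kp^{\hbar'\xi_k^2/(2\hbar)}\theta(\xi_k)
 =\const\sum_mp^{\xi_m^2/(2\hbar)-\xi_m/2}\sum_l(-1)^lp^{\hbar'l(l-1)/2}=0,
\]
because the terms $l$ and $1-l$ are opposite. For the first family we use \eqref{quad} once more:
\[
 \sum_kp^{\hbar'\xi_k^2/(2\hbar)}h_k(\lambda)
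 =\sum_mp^{\xi_m^2/(2\hbar)}\sum_l(-1)^lp^{\hbar'l^2/2}\,\psi(\lambda+m\hbar-l\hbar').
\]
All the double series converge absolutely, since $\psi$ is bounded on $\lambda+\R$. Comparing with \eqref{g} and \eqref{Phig} we obtain \eqref{sumf}.

For real $a$ the formula \eqref{modular} gives $g(a+\tau/2)=-i\beta E_{\hbar'}^2\,p^{a/2}/J_{\hbar'}(-p^a)$, and $J_{\hbar'}(-p^a)>0$. So for $\Im\lambda=T/2$ the terms of \eqref{Phig} have a common argument, and
\begin{equation}\label{absPhi}
 |\Phi(X,\lambda)|=p^{-\hbar T^2/(8\hbar')}\sum_m\frac{p^{(Y-m\hbar)^2/(2\hbar\hbar')}}{|\theta_{\hbar'}(\lambda+m\hbar)|},\qquad Y=\hbar'X-\hbar\Re\lambda .
\end{equation}
The function $|\theta_{\hbar'}|$ is periodic and positive on $\R+\tau/2$. The sum of the numerators is a positive periodic function of $Y$. This gives the two bounds.
\end{proof}

\subsection{The main theorem}

Introduce the product
\begin{equation}\label{R}
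 R_n=\prod_{i,j=1}^n\frac{\theta(x_i-y_j)\,\theta(\hbar-x_i+y_j)}{\theta_\hbar(x_i-y_j)}\
 \prod_{i<j}\frac{\theta_\hbar(x_i-x_j)\,\theta_\hbar(y_i-y_j)}{\theta(x_i-x_j)\,\theta(y_i-y_j)},
\end{equation}
where $\theta_\hbar(0)/\theta(0)$ is read as $1$. It is continuous and positive on the domain \eqref{regime}.

\begin{theor}\label{main}
Let $\tau=iT$, $0<\hbar<1$ and $\Im\lambda\notin T\Z$. For all $n$ and all real spectral parameters satisfying \eqref{regime}, the partition function of the SOS model with DWBC is
\begin{equation}\label{mainf}
 Z_n=\frac{E_1}{E_\hbar E_{1-\hbar}}\;\theta(\lambda+n\hbar)\,R_n\,\Big(\Phi(X,\lambda)+O(n\delta^n)\Big).
\end{equation}
Here $\Phi$ is the series \eqref{Phi}, the number $\delta<1$ is given by \eqref{kappa}, and the implied constant depends only on $T$, $\hbar$, $\varepsilon$ and $\Im\lambda$. In the positive regime $\Im\lambda=T/2$ the last factor equals $\Phi(X,\lambda)\big(1+O(n\delta^n)\big)$.

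If the $x_i$ are distinct and the $y_j$ are distinct, then we have exactly
\begin{equation}\label{exactZ}
 Z_n=\frac{\theta(\lambda+n\hbar)\,R_n}{\theta(X+\lambda+\hf)}\sum_{k=0}^n\frac{\theta(\lambda+k\hbar+\hf)}{\theta(\lambda+k\hbar)}
 \oint_{|t|=1}P(t)\det(1+\eta_tH_t)\,\frac{dt}{2\pi i\,t^{k+1}} .
\end{equation}
\end{theor}

\begin{proof}
Since $R_n=\F_\hbar\F_1^{-1}\prod_{i,j}\theta(\hbar-x_i+y_j)$, the formula \eqref{exactZ} follows from Propositions \ref{ros} and \ref{exact}.

Points with distinct coordinates are dense in the domain \eqref{regime}. By continuity and symmetry it is enough to prove \eqref{mainf} for ordered distinct parameters. Proposition \ref{estimate}, Lemma \ref{lemP} and the Cauchy formula give, uniformly in $k$,
\[
 \frac{D_k}{\F_\hbar}=C\,p^{\hbar'\xi_k^2/(2\hbar)}\,\frac{\theta(\xi_k+\hf)}{\theta(\hf)}+O(\delta^n).
\]
Substitute this into \eqref{Zdet}. The functions $\theta$ and $1/\theta$ are bounded on $\lambda+\R$, so the $n+1$ errors add up to $O(n\delta^n)$.

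The main terms form the part $0\le k\le n$ of the series \eqref{sumf}. We have $n\varepsilon\le X\le n(\hbar-\varepsilon)$, so $|\xi_k|\ge n\varepsilon$ for all other $k$. The missing terms are thus a Gaussian tail of size $O(e^{-\const\cdot n^2})$. Proposition \ref{sum} now gives \eqref{mainf} and the statement about the positive regime.
\end{proof}

\begin{cor}\label{free}
Let $\Im\lambda=T/2$ and let \eqref{regime} hold for each $n$. Suppose that the empirical measures of the $x_i$ and of the $y_j$ converge weakly to probability measures $\mu$ and $\nu$. Then
\begin{multline*}
 \lim_{n\to\infty}\frac{\log|Z_n|}{n^2}
 =\iint\log\frac{\theta(x-y)\,\theta(\hbar-x+y)}{\theta_\hbar(x-y)}\,d\mu(x)\,d\nu(y)\\
 +\frac12\iint\log\frac{\theta_\hbar(x-x')}{\theta(x-x')}\,\big(d\mu(x)\,d\mu(x')+d\nu(x)\,d\nu(x')\big).
\end{multline*}
In particular, \eqref{intro} holds.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $\log|Z_n|=\log R_n+O(1)$. The two integrands are continuous on the compact ranges $\varepsilon\le x-y\le\hbar-\varepsilon$ and $|x-x'|\le\hbar-2\varepsilon$. For \eqref{intro} use $\theta_\hbar(\hbar-x)=\theta_\hbar(x)$.
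\end{proof}

\section{The three-colour model}\label{s5}

Reducing the heights modulo $3$ turns a configuration into a proper three-colouring of an $(n+1)\times(n+1)$ board. The partition function of the three-colour model with DWBC is
\[
 Z_n^{3C}(t_0,t_1,t_2)=\sum_{(d_{ij})}\ \prod_{i,j=0}^nt_{d_{ij}\bmod3}.
\]
Its relation to the SOS model is known \cite{R1,R2}. We rederive it in our normalization.

\begin{prop}\label{3c}
Let $z\in\R$, $\sigma_a=\sigma(z+2a/3)$ and $W=\theta(\frac13)/\theta_{2/3}(\frac13)$. Up to an exponentially small relative error,
\begin{equation}\label{3cf}
 Z_n^{3C}(\sigma_0^{-3},\sigma_1^{-3},\sigma_2^{-3})\sim
 \frac{E_1\,\theta(\frac13)^2e^{\pi T/2}}{E_{1/3}E_{2/3}}\cdot
 \frac{W^{n^2}\sum_{m\in\Z}p^{(m+z-n/6)^2}}{(\sigma_0\sigma_1\sigma_2)^{n^2+1}\,\sigma_0^4\,\sigma_n^4\prod_{a=1}^{n-1}\sigma_a^6}.
\end{equation}
\end{prop}

\begin{proof}
Take $\hbar=\frac23$, $u_i-v_j=-\frac13$ and $\lambda=z+\tau/2$. The moduli of the weights \eqref{weights} are $\theta(\frac13)$ times $1$, $\sigma_b/\sigma_a$ and $\sigma_{a\mp1}/\sigma_a$. In each case this equals
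\[
 \theta(\tfrac13)\,\frac{\sigma_0\sigma_1\sigma_2}{\sigma_a\sigma_c\sigma_d}.
\]
An interior entry occurs three times in the positions $a,c,d$. Apart from the corners, an entry occurs once in the top row or right column, and twice in the bottom row or left column. The corner $d_{0n}$ does not occur, and each of the other corners occurs once. By Proposition \ref{positive},
\[
 |Z_n|=\big(\theta(\tfrac13)\sigma_0\sigma_1\sigma_2\big)^{n^2}\sigma_0^4\,\sigma_n^5\prod_{a=1}^{n-1}\sigma_a^6\cdot
 Z_n^{3C}(\sigma_0^{-3},\sigma_1^{-3},\sigma_2^{-3}).
\]
Now apply Theorem \ref{main}. Here $X=n/3$, $R_n=(\theta(\frac13)W)^{n^2}$ and $|\theta(\lambda+n\hbar)|=\sigma_n$. The defining relations show that $\theta_{1/3}(u)=\theta(u)\theta(u+\frac13)\theta(u+\frac23)/\theta(\frac13)^2$. Hence all the denominators in \eqref{absPhi} equal $\sigma_0\sigma_1\sigma_2/\theta(\frac13)^2$, and \eqref{3cf} follows.
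\end{proof}

\begin{theor}[Conjecture 3.14 of \cite{R2}]\label{conj}
Let $t_0,t_1,t_2>0$, and let $\zeta$ be any positive solution of
\begin{equation}\label{zeta}
 \frac{(t_0t_1+t_0t_2+t_1t_2)^3}{(t_0t_1t_2)^2}=\frac{2(\zeta^2+4\zeta+1)^3}{\zeta(\zeta+1)^4}.
\end{equation}
Then
\[
 \lim_{n\to\infty}\frac{\log Z_n^{3C}(t_0,t_1,t_2)}{n^2}
 =\frac13\log(t_0t_1t_2)+\log\frac{(\zeta+2)^{3/4}(2\zeta+1)^{3/4}}{2^{2/3}\,\zeta^{1/12}\,(\zeta+1)^{4/3}} .
\]
\end{theor}

\begin{proof}
Write the left side of \eqref{zeta} as $M^3$ with $M>0$, and define $k\ge1$ by $4k^3=(\zeta+1)^2/\zeta$. Then \eqref{zeta} becomes $M=(1+2k^3)/k^2$. Suppose first that the $t_a$ are not all equal. Then $M>3$, so $k>1$.

We show that Proposition \ref{3c} covers these weights up to a common factor. Put $e_j=\prod_{m\ge1}(1-r^{jm})$, where $r=e^{-\pi T}$. By \eqref{sigma},
\[
 \frac{\sigma(1/3)}{\sigma(0)}=\prod_{m=1,3,5,\dots}\frac{1+r^m+r^{2m}}{(1-r^m)^2}=\frac{e_2^3e_3}{e_1^3e_6}.
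\]
This tends to $1$ as $r\to0$ and to $\infty$ as $r\to1$. We choose $T$ so that it equals $k$.

The function $(\sigma_0^3+\sigma_1^3+\sigma_2^3)/(\sigma_0\sigma_1\sigma_2)$ of $z$ has the periods $\frac13$ and $\tau$, and at most one simple pole in a period cell. It is therefore constant, and its value at $z=0$ is $M$. So for real $z$ the point with coordinates $\ell_a=\log\sigma_a-\frac13\log(\sigma_0\sigma_1\sigma_2)$ lies on the closed convex curve
\[
 \ell_0+\ell_1+\ell_2=0,\qquad e^{3\ell_0}+e^{3\ell_1}+e^{3\ell_2}=M .
\]
These points form a connected set. The shift $z\to z+\frac23$ shows that it is invariant under the rotation through $2\pi/3$. No proper arc has this property, so the set is the whole curve. The point defined in the same way by the numbers $t_a^{-1/3}$ also lies on the curve. Hence $t_a=\const\cdot\sigma_a^{-3}$ for some real $z$.

By homogeneity and \eqref{3cf}, the limit exists and equals $\frac13\log(t_0t_1t_2)+\log W$. The product formula \eqref{prod} gives
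\[
 W=\frac{3\sqrt3}4\,\frac{e_3^4}{e_2^3e_6}=\frac{3\sqrt3}4\,\frac{h^3}{k^2},\qquad h=\frac{e_2e_3^2}{e_1^2e_6}.
\]
We now use the classical identity (see Appendix \ref{appB})
\begin{equation}\label{etaid}
 9h^4=1+8k^3 .
\end{equation}
It yields $W=(1+8k^3)^{3/4}/(4k^2)$. Since $1+8k^3=(\zeta+2)(2\zeta+1)/\zeta$, this is the required expression.

Finally, changing each $\log t_a$ by at most $\epsilon$ changes $\log Z_n^{3C}$ by at most $(n+1)^2\epsilon$. The case $t_0=t_1=t_2$ thus follows by continuity.
\end{proof}

\section{Trigonometric case}\label{s6}

Consider the antiferroelectric 6-vertex model with DWBC. The weights at the vertex $(i,j)$ are $a=\sinh(\hbar-x)$, $b=\sinh x$, $c=\sinh\hbar$, where $x=x_i-y_j$. Now $\hbar>0$ is arbitrary, and we keep \eqref{regime}. We take $T=\pi$, so that $\beta=2$ and $p=e^{-2}$. In terms of the Jacobi functions with the nome $e^{-\pi^2/\hbar}$ we have
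$\theta_\hbar(x)=\hbar\,\vartheta_1(\pi x/\hbar)/(\pi\vartheta_1'(0))$.
Let $R_n^{6V}$ be the product \eqref{R} with $\theta$ replaced by $\sinh$ and $\theta_\hbar$ unchanged.

\begin{theor}\label{6v}
Uniformly on the domain \eqref{regime},
\[
 Z_n^{6V}=\sqrt{\frac\pi\hbar}\;\frac{e^{\hbar/4}}{\prod_{m\ge1}(1-e^{-2m\hbar})}\;
 \vartheta_4\Big(\frac{\pi X}\hbar\Big)\,R_n^{6V}\,\big(1+O(\kappa^n)\big).
\]
\end{theor}

\begin{proof}
The Izergin formula \cite{I} reads
\[
 Z_n^{6V}=\frac{\prod_{i,j}\sinh(x_i-y_j)\sinh(\hbar-x_i+y_j)}{\prod_{i<j}\sinh(x_i-x_j)\sinh(y_j-y_i)}\,\det\big(\varphi(x_i-y_j)\big),
\]
where
\[
 \varphi(x)=\frac{\sinh\hbar}{\sinh x\,\sinh(\hbar-x)}=\beta\sum_{s\in\Z}p^{sx}\min(1,p^{-s\hbar}).
\]
We repeat section \ref{s3} with $t=1$, with $L=\Z$, and with $\Theta_1(x+\hbar/2)$ in place of $\Theta_1(x)$. By \eqref{Theta}, \eqref{modular} and \eqref{kron}, the expansion \eqref{Kexp} keeps its form:
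\[
 \frac{\Theta_1(x+\hbar/2)}{\Theta_1(\hbar/2)\,\theta_\hbar(x)}=\beta\sum_{s\in\Z}\frac{p^{sx}}{1+p^{s\hbar}} .
\]
The ratio of the Fourier coefficients is now $\rho(s)=1+p^{|s|\hbar}$. So \eqref{eta} holds with $\alpha=\hbar$, and
\[
 \prod_{s\in\Z}\rho(s)=J_\hbar(-1)=\frac{\Theta_1(\hbar/2)}{p^{\hbar/8}E_\hbar}.
\]
The proofs of Proposition \ref{exact}, Lemma \ref{lemhole} and Proposition \ref{estimate} use $\hbar<1$ only through \eqref{Gexp} and \eqref{eta}. They apply unchanged and give
\[
 \det\big(\varphi(x_i-y_j)\big)=\F_\hbar\Big(\frac{\Theta_1(X+\hbar/2)}{p^{\hbar/8}E_\hbar}+O(\kappa^n)\Big).
\]
By Poisson summation $\Theta_1(X+\hbar/2)=\sqrt{\pi/\hbar}\,\vartheta_4(\pi X/\hbar)$, which is bounded away from zero. Coinciding parameters are covered by continuity.
\end{proof}

\begin{Rem}
For $\hbar=2\gamma$ and $x_i-y_j=\gamma+t$ we recover the theorem of Bleher and Liechty \cite{BL}, which states that $Z_n^{6V}=C_{BL}\,\vartheta_4(n\omega)F^{n^2}(1+O(1/n))$ with $\omega=\pi(\gamma+t)/(2\gamma)$. Theorem \ref{6v} shows that the error is exponentially small and that
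\[
 C_{BL}=\sqrt{\frac{\pi}{2\gamma}}\;e^{\gamma/2}\prod_{m\ge1}\big(1-e^{-4\gamma m}\big)^{-1}.
\]
\end{Rem}

\appendix

\section{Theta function identities}\label{appA}

The following facts are classical. For the first four see \cite[Chapter 21]{WW}; the last two are also stated in \cite[Sections 2 and 6]{R1}. The product formula is
\begin{equation}\label{prod}
 \theta_\omega(u)=\frac\omega\pi\sin\frac{\pi u}\omega\prod_{m\ge1}
 \frac{(1-e^{2\pi i(m\tau+u)/\omega})(1-e^{2\pi i(m\tau-u)/\omega})}{(1-e^{2\pi im\tau/\omega})^2}.
\end{equation}
The Jacobi triple product is
\begin{equation}\label{triple}
 J_\omega(z):=\prod_{m\ge0}(1-zp^{m\omega})(1-z^{-1}p^{(m+1)\omega})
 =\frac1{E_\omega}\sum_{l\in\Z}(-z)^lp^{\omega l(l-1)/2}.
\end{equation}
The Jacobi imaginary transformation reads
\begin{equation}\label{modular}
 \theta_\omega(u)=\frac{p^{u(u-\omega)/(2\omega)}J_\omega(p^u)}{\beta E_\omega^2},
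\end{equation}
as one can check from the defining relations. In particular,
\begin{equation}\label{gauss}
 \theta(u)=\const\sum_{l\in\Z}(-1)^lp^{(u+l-1/2)^2/2}.
\end{equation}
The Kronecker expansion, a case of Ramanujan's ${}_1\psi_1$ sum, is
\begin{equation}\label{kron}
 \frac{E_\omega^2\,J_\omega(ap^x)}{J_\omega(a)J_\omega(p^x)}=\sum_{k\in\Z}\frac{p^{kx}}{1-ap^{k\omega}},\qquad0<\Re x<\omega .
\end{equation}
The Frobenius determinant formula, valid for generic complex arguments, is
\begin{equation}\label{frob}
 \det\Big(\frac{\theta_\omega(x_i-y_j+\gamma)}{\theta_\omega(\gamma)\,\theta_\omega(x_i-y_j)}\Big)_{i,j=1}^n
 =\frac{\theta_\omega(X+\gamma)}{\theta_\omega(\gamma)}\,\F_\omega .
\end{equation}

\section{Proof of the formula \eqref{etaid}}\label{appB}

Put $r=e^{2\pi iw}$ and let $\eta$ be the Dedekind function. Then $k^3$ and $h^4$ are the quotients $\prod_{j\mid6}\eta(jw)^{a_j}$ with $(a_1,a_2,a_3,a_6)$ equal to $(-9,9,3,-3)$ and $(-8,4,8,-4)$ respectively.

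We use the standard criterion \cite[Theorems 1.64 and 1.65]{O}. Such a quotient is a modular function for $\Gamma_0(6)$ if $\sum a_j=0$, both $\sum ja_j$ and $\sum6a_j/j$ are divisible by $24$, and $\prod j^{a_j}$ is a square. Its order at the cusp $1/d$, $d\mid6$, is $\frac1{4d}\sum_j\gcd(d,j)^2a_j/j$.

Both quotients satisfy these conditions. Their orders for $d=1,2,3,6$ are $(-1,1,0,0)$ and $(-1,0,1,0)$. So each has a single simple pole, at the same cusp, and $h^4-ck^3$ is constant for some $c$. The expansions $k^3=1+9r+\dots$ and $h^4=1+8r+\dots$ give $c=\frac89$ and the constant $\frac19$. This is \eqref{etaid}.

\end{document}
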